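\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Jh}{\widehat J}
\newcommand{\ah}{\widehat\alpha}

\title{\bf Online Sparse Regression with Expanding Observables:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse regression on a data stream is harder when the covariates are revealed in batches. Yang and Yao (2026) proposed the RAVAS procedure for this problem and stated three theorems, on model size, coverage and estimation error. We show that all three are false as stated. The main cause is that the first lasso penalty of each cycle lies below the noise level. After raising that penalty, we obtain corrected versions of all three from one short argument. The first fit lands in a small set that is fixed before the data of the cycle are drawn, and every later fit is a low-dimensional regression inside that set. The proof uses only the lasso optimality conditions and one concentration inequality. The corrected statements also involve an inverse covariance norm, a lower bound on the threshold for exact selection, and a tail term in the final error bound.
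\end{abstract}

\section{Introduction}

The lasso (Tibshirani, 1996) is usually studied for one sample and one list of covariates. On a data stream the list may grow, and a procedure with limited memory must discard variables before it has seen all their competitors. Each fit is then computed on a set chosen by earlier fits, often from the same observations. Recurrent Adaptive Variable Selection (RAVAS), due to Yang and Yao (2026, henceforth YY), is a procedure of this kind. This paper examines its three main guarantees.

\subsection{Related work}

For a fixed list of covariates, Sun et al.\ (2018) studied thresholded least squares based on running averages, and Yang et al.\ (2022) analysed an online linearized lasso. YY allow the list to grow. Their proofs are in a supplement that we have not seen, so we make no line-by-line comparison. We know of no other proof.

Our tools come from the offline theory. Van de Geer (2018) compared the lasso with its population version and counted the nearly active constraints of the latter. Javanmard and Montanari (2013) identified the lasso support with that of a noiseless problem under a generalized irrepresentability condition. These two papers are the closest to our argument, and Bellec and Zhang (2022) also confine the support to a small superset. We use the primal--dual witness of Wainwright (2009), the cone inequality of Bickel et al.\ (2009) and van de Geer and B\"uhlmann (2009), and the counting argument of Zhang and Huang (2008) and Belloni and Chernozhukov (2013). Sup-norm bounds from the optimality conditions appear in Lounici (2008). On the negative side, Bellec (2018) gave lower bounds for an under-penalized lasso, and our Lemma~\ref{lem:fit} is a one-vector form of the quotient property of Wojtaszczyk (2010).

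\subsection{Expanding observable regime and challenges}

Independent copies of $(Z,y)$, with
\[
y=Z^\top\beta_*+\varepsilon,
\]
arrive in blocks of $n$ rows. At time $t$ only the first $p_t$ coordinates of $Z$ are seen. The number $p_t$ jumps at fixed times $1=\tau_1<\tau_2<\cdots$, and $\Delta p$ is the largest jump. \emph{Cycle} $k$ is the period $\tau_k\le t<\tau_{k+1}$. The support of $\beta_*$ has $s_*\ge1$ elements, and $S_k$ is the part of it that is visible in cycle $k$. From cycle $K$ on, all of it is visible.

An analysis faces three difficulties. The selected sets depend on the rows used to refit them. Before cycle $K$, the regression target changes with the selected set. Finally, the number of refits in a cycle is unbounded.

\subsection{Our contributions}

We do not prove the theorems of YY as stated, and Section~\ref{sec:counter} shows that this cannot be done. We prove corrected versions, in which all three difficulties are removed by placing the selected sets of a cycle between two fixed sets $H\subset T$. Apart from the conventions listed in Section~\ref{sec:sparse}, the corrections are the following.
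\begin{enumerate}
\item The first penalty of each cycle must dominate the noise and the weak omitted-variable effects. The later penalties of YY can be kept.
\item The signals must exceed that penalty by a factor $\rho$, an inverse covariance norm. For bounded $\rho$, the signal conditions of YY suffice. We have not shown that this factor is necessary.
\item Exact selection before cycle $K$ needs a threshold above the weak effects.
\item The error bounds depend on the design constants, and the hard-stage bound has a tail term.
\end{enumerate}

Section~\ref{sec:method} describes the procedure, Section~\ref{sec:theory} states the results, and Section~\ref{sec:counter} gives the counterexamples. All proofs are in the Supplementary Material at the end of this paper. The proof of the three theorems occupies Sections S.1--S.3.

\medskip
\noindent\textbf{\textit{Notations.}} Write $L=\log\Delta p$. For a random variable, $\|f\|=(Ef^2)^{1/2}$, and we put $\sigma_y=\|y\|$ and $\sigma_\varepsilon=\|\varepsilon\|$. The average over the first $N$ rows of the current cycle is $\PP_N$. The covariance of $Z$ is $\Sigma$, with principal submatrices $\Sigma_J$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. Subvectors are padded with zeros where needed. Limits are taken as $\Delta p\to\infty$.

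\section{Recurrent Adaptive Variable Selection}\label{sec:method}

\subsection{The procedure}

We follow Algorithm 1 of YY. Fix $\kappa>1$ and $c_h>0$, and let $m=L^\kappa$, rounded to a multiple of $n$. Cycle $k$ has collected $N_t=(t-\tau_k+1)n$ rows by time $t$. It starts from the set $A_k$, which consists of the new variables and those kept from the previous cycle. The \emph{lasso on $J$} with penalty $\lambda$ minimizes
\[
\PP_{N_t}(y-Z^\top\alpha)^2+\lambda\|\alpha\|_1
\]
over vectors $\alpha$ supported on $J$. The selected set $\Jh_t$, of size $d_t$, is updated in three stages. At $t=\tau_k$, read $\Jh_{t-1}$ as $A_k$.
\begin{enumerate}
\item \textit{Initial stage} ($N_t<m$). Keep $\Jh_t=A_k$.
\item \textit{Soft selection} ($m\le N_t\le c_h\Delta p$). Let $\Jh_t$ be the support of the lasso on $\Jh_{t-1}$ with penalty $\lambda_t^0$. Report the lasso $\ah_t^*$ on $\Jh_{t-1}$ with penalty $\lambda_t^*$.
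\item \textit{Hard selection} ($N_t>c_h\Delta p$). Compute least squares on $\Jh_{t-1}$, and zero the entries of modulus below $b_t$. Report the result $\ah_t^*$, and let $\Jh_t$ be its support.
\end{enumerate}

\subsection{Tuning parameters}

Let $\sigma_e\in[\sigma_\varepsilon,\sigma_y]$ be the standard deviation of the population residual on $\Jh_{t-1}$. With constants $C_\lambda,c_b>0$ and $\delta_t=\min\{1,\log N_t/\log d_{t-1}\}$, YY choose
\begin{equation}\label{eq:tuning}
\lambda_t^0=C_\lambda\sigma_e\sqrt{\frac{(\log d_{t-1})^{\delta_t}}{N_t}},\qquad
\lambda_t^*=C_\lambda\sigma_e\sqrt{\frac{\log d_{t-1}}{N_t}},\qquad
b_t=\frac{c_b\widehat\sigma_e}{\sqrt m}.
\end{equation}
We take $\widehat\sigma_e$ to be the root mean squared residual of the least squares fit. Any estimate between constant multiples of $\sigma_\varepsilon$ and $\sigma_y$ would serve equally well.

The \emph{first selection} of cycle $k$ occurs at $N_t=m$, and we denote its penalty by $\lambda_k$. If $|A_k|=\Delta p$, then $(\log d_{t-1})^{\delta_t}=\exp(\log m\,\log L/L)\to1$ at that time. Formula \eqref{eq:tuning} therefore gives
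\begin{equation}\label{eq:small}
\lambda_k\sim C_\lambda\sigma_e m^{-1/2},
\end{equation}
whereas the largest noise correlation has order $(L/m)^{1/2}$. This is the penalty that we change.

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Basic regularity conditions}

A set $A\supset S_k$ is \emph{admissible} for cycle $k$ if it consists of the new variables and at most $m$ old ones. Fix an integer $s\ge s_*$.

\begin{assump}[Restricted eigenvalue]\label{a:re}
There are $\phi\ge1$ and $\nu>1$ such that
\[
\|v_H\|_1^2\le\phi|H|\,v^\top\Sigma_Av
\]
whenever $A$ is admissible, $H\subset A$, $|H|\le s$, and $v\in\mathbb R^A$ satisfies $\|v_{A\setminus H}\|_1\le\nu\|v_H\|_1$.
\end{assump}

\begin{assump}[Sub-Gaussian rows]\label{a:sg}
The vector $(Z,\varepsilon)$ is centred, $E(Z\varepsilon)=0$, $\sigma_\varepsilon>0$, $\Sigma$ is nonsingular, and $\max_j\Sigma_{jj}=1$. Every nonzero linear combination $f$ of the coordinates of $(Z,\varepsilon)$ satisfies $E\exp\{f^2/(B\|f\|)^2\}\le2$.
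\end{assump}

Let $\mu\ge1$ be the largest eigenvalue of any $\Sigma_J$ with $|J|\le m$; this is $\underline\mu$ in YY. Put
\[
D=10\phi\mu s,\qquad
\eta_N=2C_B\sqrt{\frac{D+\log(N\Delta p)}{N}},\qquad
C_0=\max\Big\{16,\frac{2(\nu+1)}{\nu-1}\Big\},
\]
where $C_B\ge1$ depends only on $B$ (Lemma~\ref{lem:conc}). The sequence $\eta_N$ decreases, and we write $\eta=\eta_m$. Finally, let $\rho$ be the maximum of $\|\Sigma_J^{-1}\|_\infty$ over subsets $J$ of admissible sets with $|J|\le D$.

\subsection{Near sparsity and regression faithfulness}\label{sec:sparse}

The pseudo-coefficient on $J$ is $\theta(J)=\Sigma_J^{-1}E(Z_Jy)$. For a signal level $\varsigma>0$, define
\[
H(J)=\{j\in J:|\theta_j(J)|\ge\varsigma/2\},\qquad s_{0,t}=|H(\Jh_{t-1})|.
\]

\begin{assump}[Faithfulness and separation]\label{a:sep}
For every $A$ admissible for cycle $k$, the vector $\theta=\theta(A)$ and the set $H=H(A)$ satisfy
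\[
S_k\subset H,\qquad |H|\le s,\qquad \min_{j\in H}|\theta_j|\ge\varsigma,\qquad \|\Sigma_A(\theta-\theta_H)\|_\infty\le\omega_k.
\]
\end{assump}

For $k\ge K$ we have $\theta=\beta_*$ and $H=S_k$, and we take $\omega_k=0$.

\begin{assump}[Tuning]\label{a:tune}
We have $\eta\le1/2$ and $m\le\min(1,c_h)\Delta p$, and every cycle reaches its first selection. The penalty $\lambda_k$ is determined by the earlier cycles and satisfies
\[
\lambda_k\ge C_0(\eta\sigma_y+\omega_k).
\]
All selection penalties, including $\lambda_k$, are at most $\varsigma/\rho$. All thresholds are at most $\varsigma/2$.
\end{assump}

The later penalties and the thresholds may depend on the data in any way. Their bounds are needed only on the high-probability events used in the proof.

To compare with YY, let $\psi=\max_{|J|\le2\Delta p}\|\Sigma_J\|_\infty$. Let $\gamma$ be the vector of unobserved nonzero coefficients, $U$ the corresponding covariates, and $M_j$ the $j$th row of $\Sigma_A^{-1}E(Z_AU^\top)$. Their five assumptions are as follows.
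\begin{itemize}
\item[(Y1)] For $k\le K$, the Gram matrix of the first $m$ rows obeys the inequality of Assumption~\ref{a:re} for $|H|\le s_0=O(L)$ and some $\nu,\phi>0$.
\item[(Y2)] The covariates are continuous and sub-Gaussian, and the noise is sub-Gaussian.
\item[(Y3)] The quantity $\mu^{1/2}\psi\|\beta_*\|_2L^{-(\kappa-1)/2}$ is $o(1)$ and $o(\varsigma)$, and $|\theta_j|\gtrsim\varsigma$ on $S_k$.
\item[(Y4)] All but $O(L)$ rows have $\|M_j\|_1=o(\varsigma/\psi)$. The others have $\|M_j\|_2\gtrsim1$, and either $|M_j\gamma|\gtrsim\|M_j\|_2\|\gamma\|_2$ or $|M_j\gamma|=o(\varsigma/\psi)$.
\item[(Y5)] We have $s_*=O(L)$ and $\|\beta_*\|_\infty=O(1)$, and the nonzero coefficients are $\gtrsim\varsigma$ in modulus.
\end{itemize}
We add the following conventions, which YY do not state. Condition (Y1) holds in every cycle with probability at least $1/2$, with fixed $\phi$ and $\nu>1$, and $s_0$ is at least $s_*$ and every $|H(A)|$. Condition (Y2) means Assumption~\ref{a:sg} with fixed $B$. Conditions (Y3) and (Y4) hold uniformly over admissible sets. Every cycle reaches its first selection, and $\sigma_\varepsilon\asymp1\lesssim\|\beta_*\|_2$.

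\begin{prop}\label{p:translate}
With these conventions, (Y1)--(Y5) imply Assumptions \ref{a:re}--\ref{a:sep} for large $\Delta p$, after rescaling $\phi$ and $\varsigma$ by constants. Moreover $s=O(L)$, $\eta=o(1)$ and $\eta\sigma_y+\max_k\omega_k=o(\varsigma)$.
\end{prop}

Thus Assumption~\ref{a:tune} leaves room for $\lambda_k$ whenever $\rho$ is bounded.

\begin{eg}[Banded covariance]
Suppose $\Sigma$ has fixed bandwidth and its eigenvalues lie in a fixed compact subset of $(0,\infty)$. The same is then true of every $\Sigma_J$. The entries of $\Sigma_J^{-1}$ decay geometrically away from the diagonal at a uniform rate (Demko et al., 1984), so $\rho=O(1)$.
\end{eg}

\begin{eg}[Equicorrelated blocks]
A $q\times q$ block with correlation $r\in[0,1)$ has inverse $(1-r)^{-1}[I-r\{1+(q-1)r\}^{-1}\mathbf 1\mathbf 1^\top]$. For the block design in the simulations of YY, this gives $\rho\le2/(1-r)$.
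\end{eg}

\begin{eg}[Restricted eigenvalue alone]
Suppose Assumption~\ref{a:re} extends to $|H|\le D$. A column $v$ of $\Sigma_J^{-1}$ then satisfies $\|v\|_1^2\le\phi D\,v^\top\Sigma_Jv\le\phi D\|v\|_1$. Hence $\rho\le\phi D=O(\mu L)$.
\end{eg}

\subsection{Main results: model size, coverage, and estimation error}

Theorems 1--3 of YY assert the following under (Y1)--(Y5) and \eqref{eq:tuning}, with positive constants $c$.
\begin{itemize}
\item[(C1)] If cycle $k$ ends before hard selection, its final model has size $O(\mu s_{0,t})$ with probability $1-O(km^{-c})$. Otherwise the size is $s_{0,t}$ with probability $1-O(k\Delta p^{-c})$.
\item[(C2)] In cycle $k$, $S_k\subset\Jh_t$ with probability $1-O(k\Delta p^{-c})$.
\item[(C3)] Let $k\ge K$. At a soft step with $N_t>m$, $\|\ah_t^*-\beta_*\|_1=O\{s_*(\log d_{t-1}/N_t)^{1/2}\}$ with probability $1-O\{d_{t-1}^{-1}+(k-1)\Delta p^{-c}\}$. At a hard step, $\|\ah_t^*-\beta_*\|_2^2=O(s_*/N_t)$ with probability $1-O(k\Delta p^{-c})$.
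\end{itemize}
The corrected statements follow in the same order.

\begin{thm}\label{t:size}
Under Assumptions \ref{a:re}--\ref{a:tune}, the following holds with probability at least $1-k/\Delta p$. At all times of cycle $k$ with $N_t\ge m$,
\[
s_{0,t}=|H(A_k)|,\qquad d_t\le10\phi\mu\,s_{0,t}.
\]
If some hard step $t$ of the cycle has $b_t>\rho(2\eta_{N_t}\sigma_y+\omega_k)$, then the selected set equals $H(A_k)$ from that step to the end of the cycle.
\end{thm}

The size bound holds from the first selection on, and its failure probability is smaller than the one in the first part of (C1).

\begin{thm}\label{t:cover}
Under Assumptions \ref{a:re}--\ref{a:tune}, with probability at least $1-k/\Delta p$, the set $\Jh_t$ contains every visible important variable at every time of the first $k$ cycles.
\end{thm}

The cycles may be arbitrarily long, and the last one may be infinite.

\begin{thm}\label{t:err}
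Let Assumptions \ref{a:re}--\ref{a:tune} hold. Fix a time $t$ in a cycle $k\ge K$, and put $D_*=10\phi\mu s_*$.
\begin{enumerate}
\item[(1)] At a soft step with $N_t>m$, with probability at least $1-k/\Delta p-2/D_*$, every penalty $\lambda_t^*\ge2C_0C_B\sigma_\varepsilon(\log D_*/N_t)^{1/2}$ gives
\[
\|\ah_t^*-\beta_*\|_1\le4\phi s_*\lambda_t^*.
\]
\item[(2)] At a hard step, for $0<x\le N_t/2$, with probability at least $1-k/\Delta p-2e^{-x}$,
\[
\|\ah_t^*-\beta_*\|_2^2\le8C_B^2\rho\,\sigma_\varepsilon^2(D_*+x)/N_t.
\]
\end{enumerate}
\end{thm}

Even least squares on the true support needs the term $x$. For $s_*=1$ its error is asymptotically normal, so it exceeds any fixed multiple of $N_t^{-1/2}$ with probability bounded away from zero. The next result records how much of (C1)--(C3) is recovered.

\begin{cor}\label{c:main}
Assume (Y1)--(Y5) with the conventions above, and let $\rho=O(1)$. Use $\lambda_k=C_0(\eta\sigma_y+\omega_k)$ at each first selection and \eqref{eq:tuning} everywhere else.
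\begin{enumerate}
\item[(i)] Claim (C2) and the first part of (C1) hold.
\item[(ii)] The second part of (C1) holds if $\omega_k=o(m^{-1/2})$, and in particular for $k\ge K$. It holds in every cycle if $b_t$ is replaced by $\rho\lambda_k/2$.
\item[(iii)] Let $\mu=O(1)$. The first part of (C3) holds if $s_*\ge2$ and $C_\lambda$ is a large enough constant. The second part holds with $s_*+L$ in place of $s_*$, and hence as stated when $s_*\asymp L$.
\end{enumerate}
\end{cor}

\section{Counterexamples}\label{sec:counter}

We now run RAVAS with the unmodified tuning \eqref{eq:tuning}. Fix any $C_\lambda,c_b,c_h>0$ and $\kappa>3$. Take $n=1$, $p=\Delta p$, and independent noise $\varepsilon\sim N(0,1)$. The variables $G_0,G_1,\ldots$ are independent standard normals, and $e_j$ is the $j$th basis vector. Covariates that are not mentioned are independent standard normals with coefficient zero. Each example has two cycles.

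\begin{eg}[Overfitting]\label{e:over}
Let $p_1=p$, $Z_j=G_j$ and $\beta_*=e_1$. The first cycle has $m+1$ rows, and $K=1$.
\end{eg}

\begin{eg}[Loss of a signal]\label{e:loss}
Let $p_1=p$, and let $\xi$ be an independent fair $\{0,1\}$ variable. Put $R=1/m$ if $\xi=0$, and $R=(2-m^{-2})^{1/2}$ if $\xi=1$. Define
\[
Z_1=G_1,\qquad Z_j=RG_j\ \ (2\le j\le p),\qquad Z_{p+1}=\{(2\xi-1)G_1+G_0\}/\sqrt2 .
\]
Let $\beta_*=ue_1+\sqrt2e_{p+1}$ with $u\in[1/2,3/2]$. Then $\Sigma=I$ and $K=2$. Both cycles reach hard selection.
\end{eg}

\begin{eg}[A weak effect]\label{e:weak}
Let $p_1=2$, and let $p$ variables arrive in the second cycle. Put $Z_1=G_1$, $Z_2=G_2$, $Z_3=G_2/L+(1-L^{-2})^{1/2}G_3$ and $\beta_*=e_1+e_3$. The first cycle reaches hard selection.
\end{eg}

\begin{prop}\label{p:counter}
These examples satisfy (Y1)--(Y5) and the conventions of Section~\ref{sec:sparse}, with $\varsigma=1/2$ and bounded $\mu,\psi,\rho$. Condition (Y1) holds with probability $1-O(1/p)$, for any fixed $\nu$ and any $s_0=O(L)$. Nevertheless:
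\begin{enumerate}
\item[(a)] In Example~\ref{e:over}, with probability tending to one, $d_m>L^2$, $d_{m+1}>L^2$ and $\|\ah^*_{m+1}-\beta_*\|_1\ge1/2$. So the first parts of (C1) and (C3) fail.
\item[(b)] In Example~\ref{e:loss}, for some $u=u(p)$, variable $1$ is discarded with probability $\gtrsim L^{-\kappa/2}$. So (C2) and the second part of (C3) fail.
\item[(c)] In Example~\ref{e:weak}, with probability tending to one, the first cycle ends with $d_t=2$ and $s_{0,t}=1$. So the second part of (C1) fails.
\end{enumerate}
\end{prop}

Examples \ref{e:over} and \ref{e:loss} have identity covariance and no weak effects. By Corollary~\ref{c:main}, raising the first penalty restores both size control and coverage in them.

\section{Discussion}

Only the first selection of a RAVAS cycle is a high-dimensional problem. Once it is penalized above the noise level, the remaining penalties need only stay below the signal level for size control and coverage to hold.

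Our analysis leaves three questions open. We do not know whether $\rho$ can be removed from the signal condition. Example~\ref{e:loss} is not Gaussian, so coverage under \eqref{eq:tuning} may still hold for Gaussian designs. Finally, the choice of $\lambda_k$ in Corollary~\ref{c:main} involves population quantities, and we have not analysed its selection by cross-validation.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\subsection*{S.1 Two standard lemmas}

The first lemma is the covariance bound for independent isotropic sub-Gaussian rows (Vershynin, 2018, Theorem 4.6.1), applied to an orthonormal basis of $V$.

\begin{lem}\label{lem:conc}
Under Assumption~\ref{a:sg}, let $V$ be a fixed space, of dimension at most $q$, of linear combinations of the coordinates of $(Z,\varepsilon)$. If $x>0$ and $q+x\le N$, then with probability at least $1-2e^{-x}$,
\[
|\PP_N(fg)-E(fg)|\le C_B\sqrt{(q+x)/N}\,\|f\|\|g\|\qquad\text{for all }f,g\in V.
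\]
\end{lem}

\begin{lem}\label{lem:cone}
Let $G$ be a positive semidefinite matrix indexed by $J\supset H$. Suppose that $\|v_H\|_1^2\le\phi'|H|v^\top Gv$ whenever $\|v_{J\setminus H}\|_1\le\nu\|v_H\|_1$. Let $\alpha^\circ$ vanish off $H$, let $\lambda>0$, and suppose that $h=\alpha-\alpha^\circ$ satisfies
\[
Gh=w-\lambda z/2,\qquad z\in\partial\|\alpha\|_1,\qquad\|w\|_\infty\le\lambda/C_0 .
\]
Then $h^\top Gh\le(9/16)^2\phi'|H|\lambda^2$ and $\|h\|_1\le2\phi'|H|\lambda$.
\end{lem}

\begin{proof}
Off $H$ we have $h_jz_j=|h_j|$. Hence
\[
0\le h^\top Gh\le(\tfrac12+C_0^{-1})\lambda\|h_H\|_1-(\tfrac12-C_0^{-1})\lambda\|h_{J\setminus H}\|_1 .
\]
By the choice of $C_0$, this gives $\|h_{J\setminus H}\|_1\le\min(\nu,9/7)\|h_H\|_1$ and $h^\top Gh\le(9/16)\lambda\|h_H\|_1$. The hypothesis on $G$ then yields $\|h_H\|_1\le(9/16)\phi'|H|\lambda$, and both bounds follow.
\end{proof}

\subsection*{S.2 Proof of Theorems \ref{t:size} and \ref{t:cover}}

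Condition on the cycles before $k$, and suppose that $A=A_k$ is admissible. The following objects are then fixed and independent of the rows of cycle $k$:
\[
\lambda=\lambda_k,\qquad\theta=\theta(A),\qquad H=H(A),\qquad w=\Sigma_A(\theta-\theta_H).
\]
Note that $|A|\le2\Delta p$, and that $\eta\le1/2$ implies $D\le m/16$.

\medskip
\noindent\textit{Step 1: a small fixed set $T$.} Let $a$ minimize $\|y-Z^\top\alpha\|^2+\lambda\|\alpha\|_1$ over $\alpha$ supported on $A$. Put $r=y-Z^\top a$ and $c=E(Z_Ar)$. Comparison with $\alpha=0$ gives $\|r\|\le\sigma_y$. Optimality gives $c=\lambda z/2$ with $z\in\partial\|a\|_1$. Hence the support of $a$ lies in
\[
T=H\cup\{j\in A:|c_j|\ge\lambda/4\}.
\]
With $h=a-\theta_H$ we have $\Sigma_Ah=w-c$, so Lemma~\ref{lem:cone} applies. Let $I$ be any set of at most $m$ indices with $|c_j|\ge\lambda/4$. Since $\|w\|_\infty\le\lambda/16$,
\[
(3\lambda/16)^2|I|\le\|(\Sigma_Ah)_I\|_2^2\le\mu\,h^\top\Sigma_Ah\le(9/16)^2\phi\mu|H|\lambda^2 .
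\]
The middle inequality is Cauchy--Schwarz for the form $\Sigma_A$. Thus $|I|\le9\phi\mu|H|<m$, so the same bound holds for the set of all such indices. Therefore $|T|\le10\phi\mu|H|\le D$.

\medskip
\noindent\textit{Step 2: one event.} For $l\in A$, let $V_l$ be the span of $y$, $Z_l$ and the $Z_j$ with $j\in T$. Let $\Omega_k$ be the event that
\begin{equation}\label{eq:event}
|\PP_N(fg)-E(fg)|\le\eta_N\|f\|\|g\|
\end{equation}
for all $l\in A$, all $f,g\in V_l$, and all sample sizes $N\ge m$ of the cycle. Apply Lemma~\ref{lem:conc} with $q=D+2$ and $x=3\log(N\Delta p)$. The conditional probability that $\Omega_k$ fails is at most $\sum_{N\ge m}4\Delta p\,(N\Delta p)^{-3}\le1/\Delta p$. From now on we work on $\Omega_k$.

\medskip
\noindent\textit{Step 3: the first fit stays in $T$.} Let $\tilde a$ be the lasso on $T$ with $m$ rows and penalty $\lambda$, and put $f=Z^\top(\tilde a-a)$. Its optimality condition is $\PP_m\{Z_T(r-f)\}=\lambda\tilde z/2$ with $\tilde z\in\partial\|\tilde a\|_1$. Subtract $E(Z_Tr)=\lambda z_T/2$ and use $(\tilde a-a)^\top(\tilde z-z_T)\ge0$. Together with \eqref{eq:event}, this gives
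\[
\tfrac12\|f\|^2\le\PP_mf^2\le\PP_m(fr)-E(fr)\le\eta\sigma_y\|f\|.
\]
So $\|f\|\le2\eta\sigma_y$. For $l\in A\setminus T$, it follows that
\[
|\PP_m\{Z_l(r-f)\}|\le|c_l|+\eta\sigma_y+(1+\eta)\|f\|<\lambda/4+4\eta\sigma_y\le\lambda/2 .
\]
Hence $\tilde a$ also solves the lasso on $A$, with strict inequality off $T$. All lasso solutions have the same fitted values, so all of them vanish off $T$. The first selection is therefore a lasso on $T$.

\medskip
\noindent\textit{Step 4: no fit loses $H$.} Let $H\subset J\subset T$ and $N\ge m$. Let $\ah$ be a lasso on $J$ with penalty $\lambda'\ge0$, and put $\hat r=y-Z^\top\ah$. Since $\PP_N\hat r^2\le\PP_Ny^2$, \eqref{eq:event} gives $\|\hat r\|\le2\sigma_y$. Optimality gives $\|\PP_N(Z_J\hat r)\|_\infty\le\lambda'/2$, so $\|E(Z_J\hat r)\|_\infty\le\lambda'/2+2\eta_N\sigma_y$. But $E(Z_J\hat r)=\Sigma_J(\theta_H-\ah)+w_J$. Therefore
\begin{equation}\label{eq:sup}
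\|\ah-\theta_H\|_\infty\le\rho(\lambda'/2+2\eta_N\sigma_y+\omega_k)\le\rho\lambda'/2+\varsigma/8,
\end{equation}
where the last step uses $16(\eta\sigma_y+\omega_k)\le\lambda\le\varsigma/\rho$.

At a soft step the right side is less than $\varsigma$, so no coordinate in $H$ vanishes. At a hard step $\lambda'=0$, so every coordinate in $H$ has modulus at least $7\varsigma/8>b_t$. These conclusions hold simultaneously for all $J$, $N$ and $\lambda'$, so the dependence of these choices on the data is harmless.

\medskip
\noindent\textit{Step 5: induction.} The selected sets decrease within a cycle, so Steps 3 and 4 give
\begin{equation}\label{eq:sandwich}
S_k\subset H\subset\Jh_t\subset T\qquad\text{whenever }N_t\ge m.
\end{equation}
Before the first selection, $\Jh_t=A\supset S_k$. If $b_t>\rho(2\eta_{N_t}\sigma_y+\omega_k)$ at a hard step, then \eqref{eq:sup} shows that every index outside $H$ is removed.

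For $H\subset J\subset T$ we have $\theta(J)-\theta_H=\Sigma_J^{-1}w_J$, whose entries are at most $\rho\omega_k\le\varsigma/16$ in modulus. Thus $H(J)=H$, and $s_{0,t}=|H|$.

Finally, \eqref{eq:sandwich} and $|T|\le m$ make $A_{k+1}$ admissible. Since $A_1$ is admissible, $\Omega_1,\ldots,\Omega_k$ all occur with probability at least $1-k/\Delta p$. Both theorems follow.\qed

\subsection*{S.3 Proof of Theorem \ref{t:err}}

Here $\theta_H=\beta_*$ and $|T|\le D_*$. Put $N=N_t$ and $J=\Jh_{t-1}$. On $\Omega_1\cap\cdots\cap\Omega_k$ we have $H\subset J\subset T$ and $G:=\PP_N(Z_JZ_J^\top)\succeq\Sigma_J/2$. The set $T$ is fixed given the earlier cycles, so Lemma~\ref{lem:conc} applies to it conditionally.

(1) Apply the lemma to the span of $Z_j$ and $\varepsilon$ for each $j\in T$, with $x=2\log D_*$. Outside an event of probability $2/D_*$,
\[
\|\PP_N(Z_T\varepsilon)\|_\infty\le2C_B\sigma_\varepsilon(\log D_*/N)^{1/2}\le\lambda_t^*/C_0 .
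\]
The optimality condition reads $G(\ah_t^*-\beta_*)=\PP_N(Z_J\varepsilon)-\lambda_t^*z/2$. Lemma~\ref{lem:cone} with $\phi'=2\phi$ gives the claim.

(2) Let $\ah$ be least squares on $J$, and put $f=Z^\top(\ah-\beta_*)$. Apply Lemma~\ref{lem:conc} to the span of $Z_T$ and $\varepsilon$. Outside an event of probability $2e^{-x}$, the normal equations give
\[
\tfrac12\|f\|^2\le\PP_Nf^2=\PP_N(f\varepsilon)\le C_B\sqrt{(D_*+1+x)/N}\,\sigma_\varepsilon\|f\|.
\]
Also $\|\ah-\beta_*\|_2^2\le\rho\|f\|^2$, since the operator norm of $\Sigma_J^{-1}$ is at most $\rho$. Thresholding removes only coordinates at which $\beta_*$ vanishes, so it cannot increase the error.\qed

\subsection*{S.4 Proof of Proposition \ref{p:translate} and Corollary \ref{c:main}}

Fix $v$ in the cone. By (Y1), $\PP_m(Z^\top v)^2\ge\|v_H\|_1^2/(\phi|H|)$ with probability at least $1/2$. Taking expectations gives Assumption~\ref{a:re} with $2\phi$.

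For $j\notin S_k$ we have $\theta_j=M_j\gamma$. By (Y4) and (Y5), this is $o(\varsigma/\psi)$, except at $O(L)$ indices where it is $\gtrsim\varsigma$ in modulus. Together with (Y3), this gives Assumption~\ref{a:sep} with $s=O(L)$ and $\omega_k\le\psi\cdot o(\varsigma/\psi)=o(\varsigma)$.

Next, $\eta\lesssim\mu^{1/2}L^{-(\kappa-1)/2}$ and $\sigma_y^2\le\mu\|\beta_*\|_2^2+\sigma_\varepsilon^2\lesssim\mu\|\beta_*\|_2^2$. Since $1\le\mu\le\psi$, condition (Y3) gives $\eta=o(1)$ and $\eta\sigma_y=o(\varsigma)$. This proves the proposition.

For the corollary, $\lambda_k=o(\varsigma)$. The later penalties are $O\{\sigma_y(L/m)^{1/2}\}=o(\varsigma)$. By \eqref{eq:event}, $\sigma_\varepsilon/2\le\widehat\sigma_e\le2\sigma_y$, so $m^{-1/2}\lesssim b_t=o(\varsigma)$. Assumption~\ref{a:tune} therefore holds, which proves (i).

Both $D$ and $\sigma_y$ are bounded by powers of $L$, so $\eta_{N_t}\sigma_y=o(m^{-1/2})$ at hard steps. Also $\rho(2\eta\sigma_y+\omega_k)<\rho\lambda_k/2\le\varsigma/2$. These two facts give (ii).

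For (iii), \eqref{eq:sandwich} gives $\sigma_e=\sigma_\varepsilon$ and $s_*\le d_{t-1}\le D_*=O(s_*)$. Hence $\log D_*\lesssim\log d_{t-1}$ when $s_*\ge2$, and $1/\Delta p+2/D_*\le3/d_{t-1}$. Apply Theorem~\ref{t:err}, with $x=L$ in its second part.\qed

\subsection*{S.5 Proof of Proposition \ref{p:counter}}

This section is not needed for the positive results.

In Example~\ref{e:loss}, the law of $Z$ given $\xi$ is a nondegenerate centred Gaussian with covariance at most $2I$. So (Y2) holds in all three examples. The rows $M_j$ vanish, except for one entry $1/L$ in Example~\ref{e:weak}. Conditions (Y3)--(Y5) follow.

By Lemma~\ref{lem:conc}, with probability $1-O(1/p)$ the Gram matrices in (Y1) differ from $\Sigma$ entrywise by $O\{(L/m)^{1/2}\}$. On the cone, $\|v\|_1^2\le(1+\nu)^2s_0\|v\|_2^2$. Since $\Sigma\succeq I/2$ and $\kappa>3$, (Y1) holds with $\phi=4$.

\begin{lem}\label{lem:fit}
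Let $W$ be a standard Gaussian matrix with $p-1$ columns and at most $m$ rows, and let $v\ne0$ be independent of $W$. With probability tending to one, some $h$ satisfies
\[
\|h\|_1\le2\|v\|_2/\sqrt L,\qquad\|v-Wh\|_2^2\le\|v\|_2^2/m .
\]
\end{lem}

\begin{proof}
Put $g=W^\top v/\|v\|_2$ and $I=\{j:g_j\ge\sqrt L/2\}$. For large $p$, each index lies in $I$ independently with probability at least $p^{-1/4}$. So $|I|\ge\sqrt p$ with probability tending to one. Set $h_j=\|v\|_2/\sum_{l\in I}g_l$ on $I$, and $h_j=0$ elsewhere. The first bound is immediate. The component of $Wh$ along $v$ equals $v$. Given $v$ and $g$, the orthogonal component has mean square at most $m\|h\|_2^2\le4m\|v\|_2^2/(L|I|)$. Markov's inequality gives the second bound.
\end{proof}

\noindent\textit{Part (a).} Apply Lemma~\ref{lem:fit} to the response vector and columns $2,\ldots,p$. By \eqref{eq:small}, the minimum of the first lasso objective is $O_P(L^{-1/2})$. Its solution $\ah$ therefore satisfies
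\[
\PP_m(y-Z^\top\ah)^2=o_P(1),\qquad\|\ah\|_1=O_P\{(m/L)^{1/2}\}.
\]
For a design with a density, the lasso solution is almost surely unique and has at most as many nonzero entries as there are rows (Tibshirani, 2013). Thus $d_m\le m$, and $\lambda^0_{m+1}=\lambda^*_{m+1}\lesssim(\log m/m)^{1/2}$.

The squared residual of $\ah$ on the next row has conditional mean $1+\|\ah-\beta_*\|_2^2=O_P(m/L)$. So the objective at time $m+1$, evaluated at $\ah$, is $o_P(1)+O_P\{(\log m/L)^{1/2}\}=o_P(1)$. The fit $\ah^*_{m+1}$ thus also has mean squared residual $o_P(1)$.

Now apply Lemma~\ref{lem:conc}, with $x=2L^3$, to every span of $y$ and at most $L^2$ covariates. As $\kappa>3$, a union bound shows that, with probability tending to one and for $N\in\{m,m+1\}$,
\[
\PP_N(y-Z^\top\alpha)^2\ge1/2\ \text{ for all $L^2$-sparse }\alpha,\qquad\max_j\PP_NZ_j^2\le2 .
\]
Hence $d_m$ and $d_{m+1}$ exceed $L^2$, although $\mu s_{0,t}\le1$. Moreover, the triangle inequality gives
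\[
\sqrt2\,\|\ah^*_{m+1}-\beta_*\|_1\ge\big[\PP_{m+1}\{Z^\top(\ah^*_{m+1}-\beta_*)\}^2\big]^{1/2}\ge(\PP_{m+1}\varepsilon^2)^{1/2}-o_P(1)=1-o_P(1).
\]
Claim (C3) asserts that this error tends to zero, except with probability $O(1/d_m)=o(1)$.

\medskip
\noindent\textit{Part (b).} Here $y=(u+2\xi-1)Z_1+G_0+\varepsilon$. The first penalty $\lambda\asymp m^{-1/2}$ does not depend on $u$, because $\sigma_e^2=3$. Let $\ah$ be the first fit. We first show that, for fixed $u$,
\begin{equation}\label{eq:bias}
\ah_1\to u-1\quad\text{in probability}.
\end{equation}
Put $Q(x)=\PP_m\{(1-\xi)(y-xZ_1)^2\}$. Any vector of $\ell_1$ norm $O_P(\sqrt m)$ receives from columns $2,\ldots,p$ a fitted value of at most
\[
O_P(\sqrt m)\cdot m^{-1}\max_{i,j}|G_{ij}|=O_P\{(L/m)^{1/2}\}=o_P(1)
\]
on each row with $\xi=0$. This applies to $\ah$, since $\lambda\|\ah\|_1\le\PP_my^2$.

Consider a competitor with first coordinate $u-1$. Choose its other coordinates by Lemma~\ref{lem:fit}, divided by $(2-m^{-2})^{1/2}$, to fit $y-(u-1)Z_1$ on the rows with $\xi=1$. Its objective is $Q(u-1)+o_P(1)$. Hence $Q(\ah_1)\le Q(u-1)+o_P(1)$. The coefficients of the quadratic $Q$ converge to those of $1+(x-u+1)^2/2$, which proves \eqref{eq:bias}.

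Next define
\[
\Phi(x)=\min_h\Big[\PP_m\Big(\sqrt2Z_{p+1}+\varepsilon-xZ_1-\sum_{j=2}^ph_jZ_j\Big)^2+\lambda\|h\|_1\Big].
\]
This function does not depend on $u$, and $\ah_1$ minimizes $\Phi(x-u)+\lambda|x|$. It is a Moreau envelope restricted to a line. It is therefore convex, and $\Phi'$ is Lipschitz with constant $2\PP_mZ_1^2$.

With probability tending to one, this constant is at most $4$, and by \eqref{eq:bias} we have $\ah_1<0$ at $u=1/2$ and $\ah_1>0$ at $u=3/2$. On that event, optimality and monotonicity give $\Phi'(-1/2)\ge\lambda$ and $\Phi'(-3/2)\le-\lambda$. The set of $u\in[1/2,3/2]$ with $|\Phi'(-u)|<\lambda$ then has length at least $\lambda/2$. For every such $u$, $\ah_1=0$.

By Fubini's theorem, for large $p$ some nonrandom $u$ has $P(\ah_1=0)\ge\lambda/3\asymp L^{-\kappa/2}$. This is not $O(p^{-c})$ for any $c>0$. A discarded variable never returns, so on the same event the error throughout cycle $2$ is at least $1/2$.

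\medskip
\noindent\textit{Part (c).} In the first cycle, $\theta(\{1,2\})=(1,1/L)$, so $s_{0,t}=1$ while both variables are kept. Repeat Step 2 and the first inequality of \eqref{eq:sup} with $T=J=\{1,2\}$, with $\theta$ in place of $\theta_H$, and with $w=0$. All selection penalties and thresholds are $O(m^{-1/2})$. With probability tending to one, every selection fit, before thresholding, lies within $O\{(L/m)^{1/2}\}=o(1/L)$ of $(1,1/L)$. Neither variable is ever removed.\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Bellec, P. C. (2018). The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.
\item Bellec, P. C. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. \textit{Bernoulli} 28, 713--743.
\item Belloni, A. and Chernozhukov, V. (2013). Least squares after model selection in high-dimensional sparse models. \textit{Bernoulli} 19, 521--547.
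\item Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. \textit{Ann. Statist.} 37, 1705--1732.
\item Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \textit{Math. Comp.} 43, 491--499.
\item Javanmard, A. and Montanari, A. (2013). Model selection for high-dimensional regression under the generalized irrepresentability condition. arXiv:1305.0355.
\item Lounici, K. (2008). Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. \textit{Electron. J. Stat.} 2, 90--102.
\item Sun, L., Wang, M., Zhu, S. and Barbu, A. (2018). A novel framework for online supervised learning with feature selection. arXiv:1803.11521.
\item Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. \textit{J. R. Stat. Soc. B} 58, 267--288.
\item Tibshirani, R. J. (2013). The lasso problem and uniqueness. \textit{Electron. J. Stat.} 7, 1456--1490.
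\item van de Geer, S. (2018). On tight bounds for the Lasso. arXiv:1804.00989.
\item van de Geer, S. and B\"uhlmann, P. (2009). On the conditions used to prove oracle results for the Lasso. \textit{Electron. J. Stat.} 3, 1360--1392.
\item Vershynin, R. (2018). \textit{High-Dimensional Probability}. Cambridge University Press.
\item Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \textit{IEEE Trans. Inform. Theory} 55, 2183--2202.
\item Wojtaszczyk, P. (2010). Stability and instance optimality for Gaussian measurements in compressed sensing. \textit{Found. Comput. Math.} 10, 1--13.
\item Yang, S., Yan, Y., Zhu, X. and Sun, Q. (2022). Online linearized LASSO. arXiv:2211.06039.
\item Yang, Y. and Yao, F. (2026). Online sparse regression with expanding observables. arXiv:2606.00478.
\item Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. \textit{Ann. Statist.} 36, 1567--1594.
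\end{list}

\end{document}
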